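\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Dim}{\mathbf{dim}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\MH}{\mathcal{MH}}
\newcommand{\AH}{\mathcal{AH}}
\newcommand{\Htw}{\mathcal{H}_{\mathrm{tw}}(C_2(\mathscr{P}))}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vp}{\mathbf{p}}
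\newcommand{\vt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantum cluster characters via block triangular morphisms]
{Quantum cluster characters\\ via block triangular morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite acyclic quiver. Ding, Xu and Zhang proved that a twisted
Hall algebra of morphisms between projective representations of $Q$ maps onto
the algebra generated by the quantum cluster characters with principal
coefficients. We deduce this theorem from a count of the solutions of one
linear equation, using neither Green's formula nor a presentation of the Hall
algebra.
\end{abstract}

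\maketitle

\section{Introduction}

Ringel \cite{R90} showed that the positive part of a quantum group of finite
type can be obtained by counting extensions of modules over a finite field.
Green \cite{Gr95} equipped the Hall algebra of a hereditary algebra with a
comultiplication, whose compatibility with the product is known as Green's
formula. Bridgeland \cite{Bri13} reached the whole quantum group by passing to
complexes of projectives and inverting the acyclic ones.

The cluster algebras of Fomin and Zelevinsky \cite{FZ}, and their
quantizations by Berenstein and Zelevinsky \cite{BZ05}, are related to quiver
representations by a count of submodules. This is the Caldero--Chapoton
character \cite{CC}, whose quantum version is due to Rupel \cite{Ru11,Ru15} and
Qin \cite{Qin}. Caldero and Keller \cite{CK} noticed that products of
characters resemble Hall products. For an acyclic quiver $Q$, the quantum
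characters of modules do define a homomorphism on a twisted dual Hall algebra,
as a consequence of Green's formula (cf. \cite{DX,DS,Fei,BR}). Shen, Xiao and
Xu \cite{SXX} have recently lifted this homomorphism to mixed complexes by
means of Lusztig's restriction formula.

To include the initial cluster variables, Ding, Xu and Zhang \cite{DXZ}
replaced modules by morphisms between projectives. Their main result
\cite[Theorem 8.4]{DXZ} is a surjective homomorphism from the resulting Hall
algebra $\MH_\Lambda(\A)$ to the algebra $\AH_q(Q)$ generated by the quantum
cluster characters. They first present $\MH_\Lambda(\A)$ by six families of
relations and then verify each family for the characters. One family is the
result on modules just mentioned, and another needs a separate calculation with
Hall numbers. Fu, Peng and Zhang \cite{FPZ} gave a second proof, which factors
the map through a comultiplication and an integration map; this approach is
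carried further in \cite{CDZ,FuZ}. Their proof that the comultiplication is
multiplicative \cite[Section 3]{FPZ} again uses the presentation, Green's
formula and a calculation with Hall numbers.

In this note we prove the theorem of Ding, Xu and Zhang (Theorem \ref{main})
without any of these three ingredients. The point is to multiply morphisms
without splitting them into kernel and cokernel. The Hall product of $f$ and
$g$ is the average of the block matrices
$\left(\begin{smallmatrix}g&h\\0&f\end{smallmatrix}\right)$ over all $h$, and
the character of a morphism is a sum over the submodules containing its image.
A submodule of a direct sum is described by the graph of a map $\varphi$, and
the condition that it contain the image of the block matrix is a linear
equation $\pi h=\varphi f$. The sources of $h$ and $\varphi$ are projective, so
the number of solutions depends only on dimension vectors (Proposition
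\ref{count}). This count handles all products at once. The proof of Theorem
\ref{main} assumes only textbook facts about projective modules.

Several of the ideas have earlier sources. The description of a submodule of an
extension by its intersection, its image and a graph is classical; see
\cite[Section 4]{Lu91} and \cite{CC}. Pairs consisting of an extension and a
submodule or flag of its middle term are counted fibrewise in \cite{CK,CXX}.
Working with projective presentations in place of modules is the viewpoint of
\cite{DF}. The bookkeeping of powers of $q$ in Lemma \ref{mono} is a rescaled
form of the homomorphism between tori in \cite[Section 6]{FPZ}. Our
contribution is to do the count on the projective terms of arbitrary morphisms,
where no extension group obstructs it, and to observe that this already proves
the whole theorem.

Section 2 collects the facts on projectives and their morphisms. We write the
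Hall product as an average in Section 3 and prove the counting formula in
Section 4. The characters are recalled in Section 5, and the theorem is proved
in Section 6. The algebras and characters are those defined in \cite{DXZ}; the
few properties needed to set them up are proved again here.

Throughout, $k$ is a field with $q$ elements, and Hall algebras and quantum
tori are taken over $\ZZ[q^{\pm\frac12}]$. We fix a finite acyclic quiver $Q$
with vertices $1,\dots,n$, write $\A$ for the category of its finite
dimensional representations over $k$, and write $\PP$ for the full subcategory
of projectives. Dimension vectors are columns, and those of modules $M$ and $P$
are abbreviated to $\vm$ and $\vp$. An unadorned $\Hom$ is taken in $\A$.

\section{Preliminaries}

\subsection{Projective modules}
Let $R$ be the $n\times n$ matrix whose $(i,j)$ entry is the number of arrows
$j\to i$. The Euler form of $Q$ is
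$$\lr{\va,\vb}=\va^{tr}(I_n-R^{tr})\vb.$$
The category $\A$ is hereditary, so submodules of projectives are projective.
The dimension vectors of the indecomposable projectives $P_1,\dots,P_n$ form a
basis of $\ZZ^n$. For $P\in\PP$ put $\vt_P=\Dim(P/\rad P)$. Then
$\vt_P=(I_n-R)\vp$, and
\begin{equation}\label{hom}
\dim_k\Hom(P,M)=\vt_P^{tr}\vm=\lr{\vp,\vm}\qquad\text{for all }M\in\A.
\end{equation}

\subsection{Morphisms between projectives}
An object of $C_2(\PP)$ is a morphism $M_\bullet=(f:M_{-1}\to M_0)$ in $\PP$.
Morphisms of $C_2(\PP)$ are commutative squares, and exactness is checked in
each degree. We set
$$\Dim M_\bullet:=\Dim M_0-\Dim M_{-1}=\Dim\Coker f-\Dim\Ker f.$$
For $P\in\PP$, and for $M\in\A$ with minimal projective resolution
$0\to\Omega_M\to P_M\to M\to0$, put
$$K_P=(1:P\to P),\qquad Z_P=(P\to0),\qquad C_M=(\Omega_M\to P_M).$$
Every object can be written as
\begin{equation}\label{dec}
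M_\bullet\cong K_T\oplus C_M\oplus Z_P\qquad\text{with }M\in\A
\text{ and }T,P\in\PP.
\end{equation}
Indeed, $\im f$ is projective, so $M_\bullet$ is the direct sum of
$Z_{\Ker f}$ and the inclusion $\im f\to M_0$. For $M=\Coker f$, the
epimorphism $M_0\to M$ is the sum of a projective cover $P_M\to M$ and the zero
map on a complement $T$, so $\im f=\Omega_M\oplus T$. The terms of \eqref{dec}
are unique up to isomorphism, since $M\cong\Coker f$, $P\cong\Ker f$ and
$\Dim T=\Dim M_0-\Dim P_M$.

\section{Multiplication in the Hall algebra of morphisms}

The twisted Hall algebra $\Htw$ has the isomorphism classes $[M_\bullet]$ as a
basis, and its product is
$$[M_\bullet]\ast[N_\bullet]=\sum_{[L_\bullet]}
\frac{|\Ext^1(M_\bullet,N_\bullet)_{L_\bullet}|}
{|\Ext^1(M_\bullet,N_\bullet)|}\,[L_\bullet].$$
Here $\Ext^1$ is taken in $C_2(\PP)$, and the subscript selects the classes
with middle term isomorphic to $L_\bullet$. This is the product of
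\cite[Section 3]{DXZ}, with the twisting factor $|\Hom|/|\Ext^1|$ multiplied
into the structure constants.

Given $M_\bullet=(f:M_{-1}\to M_0)$, $N_\bullet=(g:N_{-1}\to N_0)$ and
$h\in\Hom(M_{-1},N_0)$, define
$$L^h_\bullet:=\left(\begin{pmatrix}g&h\\0&f\end{pmatrix}:
N_{-1}\oplus M_{-1}\longrightarrow N_0\oplus M_0\right).$$

\begin{lemma}\label{average}
For all $M_\bullet,N_\bullet\in C_2(\PP)$,
$$[M_\bullet]\ast[N_\bullet]=\frac1{|\Hom(M_{-1},N_0)|}
\sum_{h\in\Hom(M_{-1},N_0)}[L^h_\bullet].$$
\end{lemma}

\begin{proof}
An extension $0\to N_\bullet\to L_\bullet\to M_\bullet\to0$ splits in each
degree, so it is equivalent to some $L^h_\bullet$ with the evident inclusion
and projection. An equivalence from $L^h_\bullet$ to $L^{h'}_\bullet$ is a pair
of matrices $\left(\begin{smallmatrix}1&s_i\\0&1\end{smallmatrix}\right)$, with
$s_i\in\Hom(M_i,N_i)$ for $i=-1,0$, such that $h'-h=s_0f-gs_{-1}$. Thus the
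extension classes are the cosets of a subspace of $\Hom(M_{-1},N_0)$, and each
is represented by the same number of maps $h$.
\end{proof}

The lemma makes associativity visible: either bracketing of a triple product is
the average of all $3\times3$ block upper triangular matrices with the given
diagonal. If $f$ or $g$ is an identity map, the subspace in the proof is the
whole space. Hence
$$[K_T]\ast[M_\bullet]=[K_T\oplus M_\bullet]=[M_\bullet]\ast[K_T].$$
By \eqref{dec}, $\Htw$ is therefore a free module over the central polynomial
ring in $[K_{P_1}],\dots,[K_{P_n}]$, with basis the classes $[C_M\oplus Z_P]$.

The \emph{localized Hall algebra} $\MH(\A)$ is obtained by inverting all
$[K_T]$. For $\alpha=\Dim T-\Dim T'\in\ZZ^n$ put
$K_\alpha=[K_T]\ast[K_{T'}]^{-1}$, and put
$$\X_{M_\bullet}:=K_{-\Dim M_0}\ast[M_\bullet],\qquad
\X_{M\oplus P[1]}:=\X_{C_M\oplus Z_P}.$$
By the freeness just noted, the elements $K_\alpha\ast\X_{M\oplus P[1]}$ form a
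basis of $\MH(\A)$. Moreover, \eqref{dec} gives
\begin{equation}\label{homology}
\X_{M_\bullet}=\X_{\Coker f\oplus(\Ker f)[1]}.
\end{equation}
So the basis elements are exactly the elements $K_\alpha\ast\X_{M_\bullet}$,
and by Lemma \ref{average} they multiply according to the single rule
\begin{equation}\label{product}
(K_\alpha\ast\X_{M_\bullet})\ast(K_\beta\ast\X_{N_\bullet})
=\frac1{|\Hom(M_{-1},N_0)|}\sum_hK_{\alpha+\beta}\ast\X_{L^h_\bullet}.
\end{equation}

\section{A counting formula for submodules}

For $M_\bullet=(f:M_{-1}\to M_0)$, let $\Gr(M_\bullet)$ be the set of
submodules of $M_0$ that contain $\im f$. Keep $M_\bullet$, $N_\bullet$ and
$L^h_\bullet$ as above, and let $W\in\Gr(L^h_\bullet)$. The image $U$ of $W$ in
$M_0$ belongs to $\Gr(M_\bullet)$, and $V=W\cap N_0$ belongs to
$\Gr(N_\bullet)$. We call $(U,V)$ the \emph{type} of $W$. Since $W/V\cong U$,
\begin{equation}\label{add}
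\Dim\big((N_0\oplus M_0)/W\big)=\Dim(M_0/U)+\Dim(N_0/V).
\end{equation}

\begin{proposition}\label{count}
Let $U\in\Gr(M_\bullet)$ and $V\in\Gr(N_\bullet)$. Put $\va=\Dim M_\bullet$,
$\vc=\Dim(M_0/U)$ and $\vd=\Dim(N_0/V)$. The number of pairs $(h,W)$, with
$h\in\Hom(M_{-1},N_0)$ and $W\in\Gr(L^h_\bullet)$ of type $(U,V)$, is
$$q^{\lr{\va-\vc,\vd}}\,|\Hom(M_{-1},N_0)|.$$
\end{proposition}

\begin{proof}
Let $\pi:N_0\to N_0/V$ be the projection. A submodule $W$ of $N_0\oplus M_0$
meets $N_0$ in $V$ and has image $U$ in $M_0$ if and only if it contains $V$
and $W/V$ is the graph of a homomorphism $\varphi:U\to N_0/V$, that is,
$$W=\{(y,x)\in N_0\oplus U\mid\pi(y)=\varphi(x)\}.$$
The map $\varphi$ is determined by $W$. Since $\pi g=0$ and $\im f\subseteq U$,
this submodule contains the image of
$\left(\begin{smallmatrix}g&h\\0&f\end{smallmatrix}\right)$ if and only if
\begin{equation}\label{linear}
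\pi h=\varphi f.
\end{equation}
So we must count the solutions $(h,\varphi)$ of \eqref{linear}.

The module $U\subseteq M_0$ is projective, so by \eqref{hom} there are
$q^{\lr{\Dim U,\vd}}$ choices of $\varphi$. The module $M_{-1}$ is projective,
so the linear map $h\mapsto\pi h$ is onto $\Hom(M_{-1},N_0/V)$. Hence each
$\varphi$ admits exactly $q^{-\lr{\Dim M_{-1},\vd}}|\Hom(M_{-1},N_0)|$ choices
of $h$. Finally, $\Dim U-\Dim M_{-1}=\va-\vc$.
\end{proof}

\section{Quantum cluster characters}

\subsection{The quantum torus}
Form $\wt Q$ from $Q$ by adding a vertex $n+i$ and an arrow $n+i\to i$ for each
$1\le i\le n$. The associated $2n\times n$ matrices are
$$\wt I=\binom{I_n}{0},\qquad\wt R=\binom{R}{0},\qquad
\wt R'=\binom{R^{tr}}{I_n},\qquad\wt B=\wt R'-\wt R.$$
We abbreviate $\wt I-\wt R$ to $\wt E$, and write
$\wt\alpha=\binom0\alpha\in\ZZ^{2n}$ for $\alpha\in\ZZ^n$. Let $\Lambda$ be any
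skew-symmetric integral $2n\times2n$ matrix satisfying
\begin{equation}\label{compatible}
\Lambda(-\wt B)=\binom{I_n}{0},
\end{equation}
and put $\Lambda(\gamma,\delta)=\gamma^{tr}\Lambda\delta$. The \emph{quantum
torus} $\mathcal T_q$ has basis $\{X^\gamma\mid\gamma\in\ZZ^{2n}\}$ and product
$X^\gamma X^\delta=q^{\frac12\Lambda(\gamma,\delta)}X^{\gamma+\delta}$. For
$\alpha,\va,\vc\in\ZZ^n$, consider the monomial
$$Y(\alpha,\va,\vc):=q^{\frac12\lr{\vc-\va,\vc}}
X^{\wt B\vc-\wt E\va+\wt\alpha}.$$

\begin{lemma}\label{mono}
Let $\alpha,\beta,\va,\vb,\vc,\vd\in\ZZ^n$, and put
$\gamma=\wt E\va-\wt\alpha$ and $\delta=\wt E\vb-\wt\beta$. Then
$$Y(\alpha,\va,\vc)\,Y(\beta,\vb,\vd)
=q^{\frac12\Lambda(\gamma,\delta)+\lr{\va-\vc,\vd}}\,
Y(\alpha+\beta,\va+\vb,\vc+\vd).$$
\end{lemma}

\begin{proof}
Transposing \eqref{compatible} gives $\wt B^{tr}\Lambda=(I_n\;\,0)$. Hence
\begin{equation}\label{pairing}
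\begin{split}
\Lambda(\wt B\vc,\delta)&=\vc^{tr}(I_n-R)\vb=\lr{\vb,\vc},\\
\Lambda(\wt B\vc,\wt B\vd)&=\vc^{tr}(R^{tr}-R)\vd=\lr{\vd,\vc}-\lr{\vc,\vd},
\end{split}
\end{equation}
and likewise $\Lambda(\wt B\vd,\gamma)=\lr{\va,\vd}$. By bilinearity,
\begin{align*}
\Lambda(\wt B\vc-\gamma,\wt B\vd-\delta)
&=\Lambda(\gamma,\delta)+\lr{\va-\vc,\vd}+\lr{\vd-\vb,\vc},\\
\lr{\vc-\va,\vc}+\lr{\vd-\vb,\vd}
&=\lr{\vc+\vd-\va-\vb,\vc+\vd}\\
&\qquad+\lr{\va-\vc,\vd}-\lr{\vd-\vb,\vc}.
\end{align*}
Half the sum of these two equations is the required equality between the
exponents of $q$.
\end{proof}

\subsection{The characters}
For $M\in\A$ and a projective $k\wt Q$-module $P$, the \emph{quantum cluster
character} of \cite[Section 7.2]{DXZ} is
$$X_{M\oplus P[1]}=\sum_{\ve}|\Gr_{\ve}M|\,q^{\frac12\lr{\vp-\ve,\vm-\ve}}
X^{-\wt B\ve-(\wt I-\wt R')\vm+\vt_P}.$$
Here $\Gr_{\ve}M$ is the set of submodules of $M$ with dimension vector $\ve$,
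and $\vt_P$ and the Euler form are taken over $\wt Q$. Let $\AH_q(Q)$ be the
subalgebra of $\mathcal T_q$ generated by all these characters and by the
coefficient monomials $X^{\wt\alpha}$, $\alpha\in\ZZ^n$.

No arrow of $\wt Q$ leaves $Q$. So each projective $k\wt Q$-module has the form
$P\oplus F$, where $P\in\PP$ and $F$ is projective with $\vt_F=\wt\alpha$ for
some $\alpha\in\ZZ_{\ge0}^n$. Then $\vt_{P\oplus F}=\wt E\vp+\wt\alpha$, and
\eqref{hom} for $\wt Q$ gives $\lr{\Dim F,\vm-\ve}=0$. As
$\wt I-\wt R'=\wt E-\wt B$, the substitution $\vc=\vm-\ve$ turns the definition
into
\begin{equation}\label{char}
X_{M\oplus(P\oplus F)[1]}=\sum_{M'\subseteq M}
Y\big(\alpha,\vm-\vp,\Dim(M/M')\big),
\end{equation}
where $M'$ runs over all submodules of $M$.

\section{From the Hall algebra to quantum cluster algebras}

Assign degrees to the basis elements of $\MH(\A)$ by
$$\grad(K_\alpha\ast\X_{M\oplus P[1]}):=\wt E(\vm-\vp)-\wt\alpha.$$
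By \eqref{homology}, the degree of $K_\alpha\ast\X_{M_\bullet}$ is
$\wt E\Dim M_\bullet-\wt\alpha$. Since
$\Dim L^h_\bullet=\Dim M_\bullet+\Dim N_\bullet$, formula \eqref{product} shows
that this is an algebra grading. Consequently the product
$$x\star y:=q^{\frac12\Lambda(\grad x,\grad y)}\,x\ast y
\qquad(x,y\text{ homogeneous})$$
is associative. We denote the resulting algebra by $\MH_\Lambda(\A)$.

\begin{theorem}[{\cite[Theorem 8.4]{DXZ}}]\label{main}
The assignments
$$K_\alpha\mapsto X^{\wt\alpha},\qquad
\X_{M\oplus P[1]}\mapsto X_{M\oplus P[1]}
\qquad(\alpha\in\ZZ^n,\ M\in\A,\ P\in\PP)$$
extend to a surjective homomorphism of algebras
$\Psi:\MH_\Lambda(\A)\to\AH_q(Q)$.
\end{theorem}

\begin{proof}
Define a linear map $\Psi:\MH_\Lambda(\A)\to\mathcal T_q$ by sending the basis
element $K_\alpha\ast\X_{M\oplus P[1]}$ to the right hand side of \eqref{char},
for every $\alpha\in\ZZ^n$. It takes the prescribed values on $K_\alpha$ and
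$\X_{M\oplus P[1]}$; in particular $\Psi(1)=1$. The submodules of $\Coker f$
correspond to the elements of $\Gr(M_\bullet)$, with the same quotients. So by
\eqref{homology}, every $M_\bullet\in C_2(\PP)$ satisfies
\begin{equation}\label{psi}
\Psi(K_\alpha\ast\X_{M_\bullet})=\sum_{U\in\Gr(M_\bullet)}
Y\big(\alpha,\Dim M_\bullet,\Dim(M_0/U)\big).
\end{equation}

Let $x=K_\alpha\ast\X_{M_\bullet}$ and $y=K_\beta\ast\X_{N_\bullet}$ be basis
elements, of degrees $\gamma$ and $\delta$. Put $\va=\Dim M_\bullet$ and
$\vb=\Dim N_\bullet$. For $U\in\Gr(M_\bullet)$, $V\in\Gr(N_\bullet)$ and
$W\in\Gr(L^h_\bullet)$, write $\vc_U$, $\vc_V$ and $\vc_W$ for the dimension
vectors of the corresponding quotients. Then
\begin{align*}
\Psi(x\star y)
&=\frac{q^{\frac12\Lambda(\gamma,\delta)}}{|\Hom(M_{-1},N_0)|}
\sum_{(h,W)}Y(\alpha+\beta,\va+\vb,\vc_W)\\
&=\sum_{U,V}q^{\frac12\Lambda(\gamma,\delta)+\lr{\va-\vc_U,\vc_V}}\,
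Y(\alpha+\beta,\va+\vb,\vc_U+\vc_V)\\
&=\sum_{U,V}Y(\alpha,\va,\vc_U)\,Y(\beta,\vb,\vc_V)=\Psi(x)\Psi(y).
\end{align*}
The first equality is \eqref{product} combined with \eqref{psi}. The second
groups the pairs $(h,W)$ by type, using \eqref{add} and Proposition
\ref{count}. The third is Lemma \ref{mono}. Thus $\Psi$ is a homomorphism of
algebras.

Each basis element equals $K_\alpha\star\X_{M\oplus P[1]}$ up to a power of
$q^{\frac12}$, so the image of $\Psi$ lies in $\AH_q(Q)$. The image contains
every $X^{\wt\alpha}$ and, by \eqref{char}, every quantum cluster character.
Hence it equals $\AH_q(Q)$.
\end{proof}

Let $\A_q(Q)\subseteq\mathcal T_q$ be the quantum cluster algebra of
$(\Lambda,\wt B)$, with the coefficients inverted and the quantum parameter
specialized to $q$. By \cite{Qin,Ru15}, its quantum cluster variables are the
$X_{P_i[1]}$ with $1\le i\le n$ and the $X_M$ with $M\in\A$ indecomposable and
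$\Ext^1_{\A}(M,M)=0$. As in \cite{DXZ}, this description converts Theorem
\ref{main} into a realization of $\A_q(Q)$ as a sub-quotient.

\begin{corollary}[{\cite[Corollary 8.5]{DXZ}}]
The algebra $\A_q(Q)$ is a quotient of the subalgebra of $\MH_\Lambda(\A)$
generated by all $K_\alpha$, all $\X_{P_i[1]}$, and the $\X_M$ with $M$
indecomposable and $\Ext^1_{\A}(M,M)=0$.
\end{corollary}

\begin{proof}
The map $\Psi$ sends these elements onto the coefficient monomials and the
quantum cluster variables, which generate $\A_q(Q)$.
\end{proof}

\begin{remark}
The proof that \eqref{psi} defines a homomorphism to the quantum torus also
applies to the acyclic valued quivers of \cite[Sections 5 and 6]{FPZ}. Sections
3 and 4 hold unchanged for any finite dimensional hereditary $k$-algebra, with
the Euler form $\dim_k\Hom-\dim_k\Ext^1$. In the valued setting
$\wt B^{tr}\Lambda=(D\;\,0)$, where $D$ is the diagonal matrix of valuations.
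The Euler form has matrix $(I_n-R^{tr})D=D(I_n-R')$, where $R$ and $R'$ are the
upper blocks of $\wt R$ and $\wt R'$. The middle terms of \eqref{pairing}
become $\vc^{tr}D(I_n-R)\vb$ and $\vc^{tr}D(R'-R)\vd$, while the outer terms
stay the same. So Lemma \ref{mono} remains valid, and with it the computation
of $\Psi(x\star y)$.
\end{remark}

\end{document}
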